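\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\!\langle #2|}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ot}{\otimes}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exa}{Example}
\newtheorem{rmk}{Remark}

\begin{document}

\title[Exact State Merging and Two-Way LOCC]{Exact State Merging and Two-Way LOCC State Distinguishability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the entanglement needed to move a bipartite code space to one party, with no error, by local operations and two-way classical communication (LOCC). For every code with projection $P$ we show that the cost is $\log\|\tr_A P\|$ ebits, up to an additive term that is doubly logarithmic in the dimension. This gives a single-letter formula for the rate of zero-error state merging. It follows that any $N$ orthogonal maximally entangled states in $\C^d\ot\C^d$ can be perfectly distinguished using a resource of Schmidt rank $O(\lceil N/d\rceil\log^3 d)$, which is optimal apart from the logarithmic factor. Thresholds known for operator algebras and logical Pauli groups under one-way LOCC thus extend to arbitrary sets of states under two-way LOCC. We also show that any $2^n/5$ Pauli states on $n$ pairs of qubits can be distinguished with no added entanglement.
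\end{abstract}

\maketitle

\section{Introduction}

Error correction and local operations with classical communication (LOCC) have been studied together since the early work on entanglement purification \cite{BDSW}. One task common to both is state merging, in which Alice hands her share of a bipartite system to Bob without disturbing the information it carries. If an asymptotically vanishing error is allowed, the entanglement cost is the conditional entropy, and messages from Alice to Bob suffice \cite{HOW}. The exact task is less well understood. Yamasaki and Murao gave a lower bound on its cost, along with a protocol that improves on teleportation when the state has a nontrivial Koashi--Imoto decomposition \cite{YM1}. They also found an example in which two-way communication saves one ebit \cite{YM2}.

A closely related task is to identify a member of a known set of orthogonal states by LOCC. Two pure states can always be distinguished \cite{Walgate}, while more than $d$ maximally entangled states in $\C^d\ot\C^d$ never can \cite{Ghosh,N05}. Kribs, Mintah, Nathanson and Pereira \cite{KMNP} showed that a one-way protocol which distinguishes maximally entangled states also moves their whole span to Bob. When the associated operator system is an algebra, they proved that such a protocol exists exactly when the algebra has a separating vector. They deduced that the $4^k$ states given by the logical Pauli operators of a $k$-qubit stabilizer code on $n$ qubits are one-way distinguishable if and only if $k\le n/2$, so these sets reach the bound $d=2^n$. Other sets fall far short of it. One-way LOCC can fail for three maximally entangled states in arbitrarily large dimension \cite{N13}, and for $O(\sqrt d)$ Pauli states \cite{KMNP2}. For two-way LOCC, Lim recently showed that any $d^{1/4-o(1)}$ orthogonal maximally entangled states can be distinguished \cite{Lim}.

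Here we show that the algebraic hypotheses of \cite{KMNP} can be removed, at the price of two-way communication and a very small amount of entanglement. For a subspace $\cC\subseteq\cH_A\ot\cH_B$ with projection $P_\cC$, put
\[
\Lambda(\cC)=\|\tr_A P_\cC\| .
\]
If $\cC$ comes from an algebra, the separating vector condition says that $\Lambda(\cC)\le1$. Our main result is that \emph{every} subspace of an $\ell$-qubit system can be merged exactly at a net cost of
\[
\log\Lambda(\cC)+O(\log\ell)
\]
ebits. The first term is the lower bound of \cite{YM1}, and so the zero-error merging rate equals $\log\Lambda(\cC)$. In particular, any $d$ orthogonal maximally entangled states in $\C^d\ot\C^d$ can be perfectly distinguished with $3\log\log d+O(1)$ ebits of assistance. The classical model for these statements is the theory of zero-error interactive communication of Orlitsky \cite{Orlitsky} and of Naor, Orlitsky and Shor \cite{NOS}. There the role of $\Lambda$ is played by the largest number of inputs of Alice that are consistent with one input of Bob.

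Section~2 states the main theorem and derives the rate formula from it. Section~3 contains the proof. Its new ingredient is a staggered measurement in which Bob cancels exactly the disturbance caused by each bit that Alice announces. In Section~4 we turn to state distinguishability. We extend the stabilizer theorem of \cite{KMNP} to arbitrary logical unitaries and to arbitrary sets of Pauli operators, and we show that one-way protocols cannot achieve our bounds.

All Hilbert spaces are finite-dimensional, logarithms are to base two, and $\|\cdot\|$ is the operator norm. Our protocols have finitely many rounds and succeed on every sequence of outcomes.

\section{Merging a Code Space with LOCC}

Let $\cC$ be a nonzero subspace of $\cH_A\ot\cH_B$, and write
\[
a=\dim\cH_A,\quad b=\dim\cH_B,\quad N=\dim\cC,\quad \ell=\lceil\log(2ab)\rceil .
\]
Let $\ket{\Phi_K}=K^{-1/2}\sum_{i=0}^{K-1}\ket{ii}$, with density operator $\Phi_K$. With $\Phi_K$, Alice can teleport a $K$-dimensional system to Bob \cite{Tele}. She can therefore also share with him any pure state of Schmidt rank at most $K$. We identify $\Phi_{KK'}$ with $\Phi_K\ot\Phi_{K'}$.

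\begin{defn}
A \emph{$(K,L)$-protocol} for $\cC$ is an LOCC channel that maps $\rho_{AB}\ot\Phi_K$ to $\rho_{A'B}\ot\Phi_L$ for every state $\rho$ supported on $\cC$. Here $A'$ is a copy of $A$ held by Bob. The \emph{merging cost} $e(\cC)$ is the infimum of $\log(K/L)$ over all such protocols.
\end{defn}

By linearity, a protocol also preserves entanglement between $\cC$ and a reference system. Exact merging of a pure state $\psi_{RAB}$ is the same task, with $\cC$ the support of $\psi_{AB}$ \cite{YM1}. After a protocol has run, Bob can perform any measurement on $\cC$, and so he can distinguish any orthonormal basis of it.

If $\cC\subseteq\C^d\ot\C^d$ has the orthonormal basis $\{(I\ot B_i)\ket{\Phi_d}\}$, then
\begin{equation}\label{eq:lambda}
\Lambda(\cC)=\frac1d\Big\|\sum_i B_iB_i^*\Big\| .
\end{equation}
Thus $\Lambda(\cC)=N/d$ when the basis consists of maximally entangled states. The following example connects $\Lambda$ with operator algebras.

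\begin{exa}\label{ex:algebra}
Let $\mathfrak A=\oplus_k(M_{m_k}\ot I_{n_k})$ act on $\C^d$, and let $\cC=\{(I\ot X)\ket{\Phi_d}:X\in\mathfrak A\}$. The operators $\sqrt{d/n_k}\,\kb ij\ot I_{n_k}$ give an orthonormal basis of $\cC$. By \eqref{eq:lambda},
\[
\Lambda(\cC)=\max_k \frac{m_k}{n_k}.
\]
The algebra $\mathfrak A\ot I_K$ has a separating vector if and only if $Kn_k\ge m_k$ for all $k$ \cite[Lemma~2]{KMNP}. This is the condition $K\ge\Lambda(\cC)$.
\end{exa}

The same inequality is necessary for merging any subspace. This is due to Yamasaki and Murao, and we include the short argument.

\begin{prop}\cite{YM1}\label{prop:converse}
If $\cC$ has a $(K,L)$-protocol, then $K\ge L\Lambda(\cC)$.
\end{prop}

\begin{proof}
Apply the protocol to a maximally entangled state between $\cC$ and an $N$-dimensional reference system placed on Alice's side. The largest eigenvalue of Bob's reduced state is $\Lambda(\cC)/(NK)$ at the start and $1/(NL)$ at the end. By Nielsen's theorem \cite{Nielsen}, this eigenvalue cannot decrease in a deterministic LOCC conversion between pure states.
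\end{proof}

Our main theorem says that this condition is nearly sufficient.

\begin{thm}\label{thm:main}
Every nonzero subspace $\cC\subseteq\cH_A\ot\cH_B$ has a $(K,1)$-protocol with $O(\ell)$ classical messages whenever
\[
K\ \ge\ 2^{17}\,\ell^3\,\lceil\Lambda(\cC)\rceil .
\]
\end{thm}

We have not tried to optimize the constant. Before giving the proof, we use the theorem to determine the merging cost.

\begin{thm}\label{thm:rate}
For every nonzero subspace $\cC$,
\[
\log\Lambda(\cC)\ \le\ e(\cC)\ \le\ \log\Lambda(\cC)+3\log\ell+21 .
\]
Consequently,
\[
\lim_{r\to\infty}\frac1r\,e(\cC^{\ot r})=\log\|\tr_AP_\cC\| .
\]
If only protocols with $L=1$ are allowed, the limit is $\max\{0,\log\Lambda(\cC)\}$.
\end{thm}

\begin{proof}
The lower bound is Proposition~\ref{prop:converse}. For the upper bound, write $\Lambda=\Lambda(\cC)$ and let $L=\lceil1/\Lambda\rceil$. Since $\tr_AP_\cC$ has trace $N\ge1$, we have $\Lambda\ge1/b$ and $L\le b$.

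Consider $\cC'=\C^L\ot\cC$, where the new factor belongs to Alice. Then $\Lambda(\cC')=L\Lambda\ge1$ and $\lceil\log(2abL)\rceil\le2\ell$. Theorem~\ref{thm:main} gives a $(K,1)$-protocol for $\cC'$ with
\[
K=2^{20}\ell^3\lceil L\Lambda\rceil\le2^{21}\ell^3L\Lambda .
\]
Alice prepares $\Phi_L$ locally and uses half of it as the new factor. The result is a $(K,L)$-protocol for $\cC$, which proves the upper bound.

Finally, $\Lambda(\cC^{\ot r})=\Lambda^r$, and the parameter $\ell$ for $\cC^{\ot r}$ is at most $r\ell$. Both limits follow, the second directly from Proposition~\ref{prop:converse} and Theorem~\ref{thm:main}.
\end{proof}

\begin{rmk}
The rate equals $\max_\sigma\log\tr(P_\cC(I\ot\sigma))$, where $\sigma$ runs over the states of $\cH_B$. This is the Petz conditional R\'enyi entropy of order zero of any state with support $\cC$. When it is negative, the protocol returns more perfect ebits than it borrows. For subspaces spanned by Pauli states, exact two-way distillation of this kind goes back to Ambainis and Gottesman \cite{AG}.
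\end{rmk}

\section{Exact Correction Through Two-Way Communication}

An \emph{encoding} is an isometry $J$ from $\cC$ into the tensor product of a space held by Alice and a space held by Bob. We say that the parties \emph{hold} $J$ if each input $\ket\psi\in\cC$ has been transformed to $J\ket\psi$. At the start they hold the inclusion of $\cC$.

The proof of Theorem~\ref{thm:main} has two parts. The first produces an encoding that is only slightly disturbed when Alice measures. The second removes this disturbance completely.

\subsection{Flat encodings}

Let $m=2^t$ with $t\ge1$, and call the elements of $[m]=\{0,\ldots,m-1\}$ \emph{labels}. A \emph{dyadic interval} is a subset of $[m]$ of the form $\{j2^i,\ldots,(j+1)2^i-1\}$. There are fewer than $2m$ of them.

\begin{defn}
Given an encoding $J=m^{-1/2}\sum_{x\in[m]}\ket x_A\ot W_x$, put
\[
\Gamma_x=W_x^*W_x,\qquad \Gamma_D=\frac1{|D|}\sum_{x\in D}\Gamma_x .
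\]
We call $J$ \emph{flat} if, for every dyadic interval $D$,
\begin{equation}\label{eq:flat}
\|\Gamma_D-I\|\le\frac1{10\sqrt{|D|}} .
\end{equation}
\end{defn}

We shall need two matrix concentration inequalities of Tropp. Part (a) below is \cite[Theorem~1.5]{Tropp1}. Part (b) is \cite[Theorem~2.2]{Tropp2}, with the usual simplification of the Chernoff exponents.

\begin{lem}\label{lem:tropp}
{\rm(a)} Let $M_j$ be $d_1\times d_2$ matrices with $\sum_jM_j^*M_j\le I$ and $\sum_jM_jM_j^*\le I$, and let $\varepsilon_j$ be independent uniform signs. Then for $s\ge0$,
\[
\Pr\Big\{\Big\|\sum_j\varepsilon_jM_j\Big\|\ge s\Big\}\le(d_1+d_2)\exp(-s^2/2).
\]

{\rm(b)} Consider a finite family of positive semidefinite $N\times N$ matrices with mean $I$ and norms at most $\beta$. Let $Y$ be the mean of $p$ members sampled uniformly without replacement. Then for $0<\delta<1$,
\[
\Pr\{\|Y-I\|\ge\delta\}\le2N\exp\big(-\delta^2p/(3\beta)\big).
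\]
\end{lem}

The construction that follows uses random signs, a Fourier transform and random sampling. It is modelled on the subsampled randomized Hadamard transform analyzed in \cite{Tropp2}. The random choices are fixed once and for all, before the protocol is run.

\begin{prop}\label{prop:flat}
Using a maximally entangled state of Schmidt rank $2000\,\ell^2\lceil\Lambda(\cC)\rceil$ and one-way LOCC, the parties can obtain a flat encoding of $\cC$ with $1\le t\le\ell$.
\end{prop}

\begin{proof}
Let $m=2^t$ be the least power of two with $m\ge\max\{a,2\}$, so that $m\le2a\le2^\ell$. Embed $\cH_A$ in $\C^m$ and write the inclusion of $\cC$ as $\sum_{i\in[m]}\ket i\ot J_i$. Then
\[
\sum_iJ_i^*J_i=I,\qquad\sum_iJ_iJ_i^*=\tr_AP_\cC .
\]
Put $\kappa=\lceil\Lambda(\cC)\rceil$. Since $P_\cC\le I$, we have $\kappa\le a$.

Let $\omega$ be a primitive $m$th root of unity. For any signs $\varepsilon_{ij}$, the map
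\[
\ket i\mapsto\frac1{\sqrt{m\kappa}}\sum_{x\in[m]}\sum_{j\in[\kappa]}\varepsilon_{ij}\,\omega^{ix}\ket x\ket j
\]
is an isometry. Alice applies it and teleports the second register. The parties now hold $m^{-1/2}\sum_x\ket x\ot V_x$, where
\[
V_x=\sum_{i,j}\varepsilon_{ij}M^x_{ij},\qquad M^x_{ij}=\kappa^{-1/2}\omega^{ix}\ket j\ot J_i .
\]
For each $x$,
\[
\sum_{i,j}(M^x_{ij})^*M^x_{ij}=I,\qquad
\sum_{i,j}M^x_{ij}(M^x_{ij})^*=\kappa^{-1}I_\kappa\ot\tr_AP_\cC\le I .
\]
The two dimensions of $V_x$ add up to $\kappa b+N\le2^\ell$. Choose the signs at random. By Lemma~\ref{lem:tropp}(a), the probability that $\|V_x\|^2\ge3\ell$ for some $x$ is at most $4^\ell\exp(-3\ell/2)<1$. We may therefore fix signs with $V_x^*V_x\le3\ell I$ for all $x$.

Next let $q=2000\ell^2$. Alice adjoins a register in the state $q^{-1/2}\sum_{j\in[q]}\ket j$, applies the inverse of a permutation $\pi$ of $[m]\times[q]$, and teleports the $q$-dimensional register. Writing $\pi_1$ for the first coordinate of $\pi$, the new encoding is $m^{-1/2}\sum_x\ket x\ot W_x$ with
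\[
W_x=q^{-1/2}\sum_{j\in[q]}\ket j\ot V_{\pi_1(x,j)} .
\]

Consider the family containing $q$ copies of each $V_x^*V_x$. Its mean is $I$, because an encoding is an isometry. If $\pi$ is uniformly random, then $\Gamma_D$ is the mean of $q|D|$ members of this family sampled without replacement. By Lemma~\ref{lem:tropp}(b) with $\beta=3\ell$, the probability that \eqref{eq:flat} fails for some $D$ is at most
\[
2m\cdot2N\exp\Big(-\frac q{900\ell}\Big)\le8^\ell\exp(-20\ell/9)<1 .
\]
Hence some $\pi$ gives a flat encoding. The two teleportations together use Schmidt rank $\kappa q$.
\end{proof}

\subsection{Cancelling the disturbance}

If Alice simply measured the label of a flat encoding, Bob would be left with an operator $W_x$ that is only approximately an isometry. The next result is the central step of the paper.

\begin{prop}\label{prop:exact}
Suppose the parties hold a flat encoding with $2^t$ labels and share $\Phi_{10t+43}$. Then Bob can recover the input exactly, by an LOCC protocol with $O(t)$ messages.
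\end{prop}

The idea is to use the shared state to form a direct sum of copies of the encoding, with geometrically increasing weights. Alice measures the labels of these copies one bit at a time, on a staggered schedule in which lighter copies finish first. Once a copy is finished, Bob can adjust its contribution to the inner products on $\cC$. He uses this freedom to cancel the effect of Alice's next bit on all the heavier copies. The heavier a copy is, the earlier the stage its measurement has reached, and so \eqref{eq:flat} keeps the total effect within Bob's reach.

To keep track of the protocol, we consider operators on $\cC$ of the form
\begin{equation}\label{eq:form}
E=\sum_{f}\sum_{x\in[m]}\ket{f,x}_A\ot\ket f_B\ot X_{f,x},
\end{equation}
where $f$ runs over a finite set of \emph{flags} and $X_{f,x}$ maps $\cC$ into a space held by Bob. The \emph{table} of $E$ is the family $G(f,x)=X_{f,x}^*X_{f,x}$, so that
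\[
E^*E=\sum_{f,x}G(f,x).
\]
We say that $f$ \emph{occupies} the labels $x$ with $G(f,x)\ne0$. We will keep $E^*E$ a multiple of the identity. This is the Knill--Laflamme condition \cite{KL} for the channel that records the outcomes so far.

Two kinds of measurement are needed. The second is an instance of the standard steering construction \cite{HJW}; Lim \cite{Lim} also builds a measurement for Bob by decomposing a Gram operator.

\begin{lem}\label{lem:moves}
Each outcome of the following measurements changes $E$ to a scalar multiple of an operator of the form \eqref{eq:form} with the stated table.

{\rm(a)} Let $c_y(f,x)\ge0$, where $y$ runs over a finite set, and suppose the mean of $c_y(f,x)$ over $y$ is $1$ for all $f,x$. Then Alice has a measurement whose outcome $y$ gives the table $c_y(f,x)G(f,x)$.

{\rm(b)} Suppose two flags $f_h$, $h=\pm1$, each occupy one label, and that both entries equal the same invertible operator $H$. Let $\Delta$ be self-adjoint with $\frac12\|\Delta\|I\le H$. Then Bob has a measurement whose outcome $u=\pm1$ changes the entry of $f_h$ to $H-\frac12uh\Delta$ and leaves the rest of the table unchanged.
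\end{lem}

\begin{proof}
For (a), if there are $p$ values of $y$, use the Kraus operators
\[
p^{-1/2}\sum_{f,x}\sqrt{c_y(f,x)}\,\kb{f,x}{f,x}.
\]

For (b), let $X_h$ be the nonzero operator belonging to $f_h$, and put
\[
Y_h=-\frac h2\,X_hH^{-1}\Delta H^{-1}X_h^*,\qquad Y=\sum_{h=\pm1}\kb{f_h}{f_h}\ot Y_h .
\]
Since $X_hH^{-1/2}$ is an isometry, $\|Y_h\|=\frac12\|H^{-1/2}\Delta H^{-1/2}\|\le1$. Hence the operators $((I+uY)/2)^{1/2}$ are the Kraus operators of a measurement. They are block diagonal in Bob's flag and equal $2^{-1/2}I$ on all other flags. Finally, $X_h^*(I+uY_h)X_h=H-\frac12uh\Delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
Put $m=2^t$, $T=5t+20$ and $w_k=2^{k/4}$. We use the flags $(k,h)$, for $0\le k\le T$ and $h=\pm1$, and one further flag $*$. This makes $10t+43$ flags in all. By \eqref{eq:flat}, $0.9I\le\Gamma_x\le1.1I$ for every $x$.

We will arrange that at each time $\tau=0,1,\ldots,T$, whatever the outcomes so far, the table has the following properties.
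\begin{enumerate}
\item[(i)] The sum $\sum_{f,x}G(f,x)$ is a positive multiple of $I$.
\item[(ii)] For $k<\tau$, each flag $(k,h)$ occupies at most one label.
\item[(iii)] For $k\ge\tau$, there is a dyadic interval $D_k$ of length $2^{\min\{k-\tau,t\}}$ such that, for both values of $h$,
\[
G((k,h),x)=\frac{w_k}{|D_k|}\,1_{D_k}(x)\,\Gamma_x .
\]
\item[(iv)] There is a dyadic interval $D_*$ of length $2^{\min\{T-\tau,t\}}$ such that $G(*,x)=\nu(x)\Gamma_x$, with scalars
\[
0\le\nu(x)\le\frac{5m}{|D_*|}\,1_{D_*}(x).
\]
\end{enumerate}

\emph{The first measurement.} For $y\in[m]$, let $D_k(y)$ be the dyadic interval of length $2^{\min\{k,t\}}$ that contains $y$. Define
\begin{align*}
\mu_y((k,h),x)&=\frac{w_k}{|D_k(y)|}\,1_{D_k(y)}(x),\\
\mu_y(*,x)&=5-\sum_{k<t}\sum_{h=\pm1}\mu_y((k,h),x).
\end{align*}
The subtracted sum is at most $2\sum_{k\ge0}2^{-3k/4}<5$, so $0<\mu_y(*,x)\le5$. The mean of $\mu_y((k,h),x)$ over $y$ is $w_k/m$. Thus for every flag $f$, including $*$, the mean of $\mu_y(f,x)$ over $y$ is a positive number $\mu(f)$ that does not depend on $x$.

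The parties convert their shared state to the unit vector proportional to $\sum_f\sqrt{\mu(f)}\,\ket f\ket f$. Together with the flat encoding this gives, up to a scalar, an operator \eqref{eq:form} with table $\mu(f)\Gamma_x$. Alice applies Lemma~\ref{lem:moves}(a) with $c_y(f,x)=\mu_y(f,x)/\mu(f)$ and announces $y$. The table becomes $\mu_y(f,x)\Gamma_x$, and (ii)--(iv) hold with $\tau=0$. Moreover,
\[
\sum_f\mu_y(f,x)=5+\frac2m\sum_{k=t}^Tw_k
\]
is independent of $x$. Since $\sum_x\Gamma_x=mI$, property (i) holds too.

\emph{From time $\tau<T$ to time $\tau+1$.} Call $(k,h)$ \emph{active} if $\tau<k\le\tau+t$, and call $*$ active if $\tau\ge T-t$. These are exactly the flags whose intervals must now be halved. For an active flag $f$, let $s(f,x)$ be $1$ on the left half of its interval and $-1$ on the right half. Put $s(f,x)=0$ in all other cases, and define
\[
\Delta=\sum_{f,x}s(f,x)G(f,x).
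\]
Both parties can compute this self-adjoint operator from the outcomes so far.

An active flag $(k,h)$ contributes $\frac12w_k(\Gamma_{D'}-\Gamma_{D''})$ to $\Delta$, where $D'$ and $D''$ are the halves of $D_k$. They have length $2^i$ with $i=k-\tau-1$, so by \eqref{eq:flat} the contribution has norm at most $\frac1{10}w_k2^{-i/2}$. Summing over $k$ and $h$ gives at most
\[
\frac{w_\tau}5\sum_{i\ge0}2^{(i+1)/4}\,2^{-i/2}
=\frac{w_\tau}5\cdot\frac{2^{1/4}}{1-2^{-1/4}}<1.5\,w_\tau .
\]
If $*$ is active, then $w_\tau\ge2^{(T-t)/4}=32m$. By (iv), its contribution has norm at most $5.5m<0.2\,w_\tau$. In all cases,
\begin{equation}\label{eq:delta}
\|\Delta\|\le1.7\,w_\tau .
\end{equation}

By (iii), the flags $(\tau,\pm1)$ occupy a single label $x_0$, and both have the entry
\[
H=w_\tau\Gamma_{x_0}\ge0.9\,w_\tau I .
\]
In view of \eqref{eq:delta}, Bob can apply Lemma~\ref{lem:moves}(b) to these flags. He announces his outcome $u$. Alice then applies Lemma~\ref{lem:moves}(a), with outcomes $v=\pm1$ and
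\[
c_v(f,x)=\begin{cases}1+uvh&\text{if }f=(\tau,h),\\ 1+v\,s(f,x)&\text{otherwise,}\end{cases}
\]
and she announces $v$.

Each active flag is now restricted to one half of its interval, where its entries have doubled. The flags $(\tau,\pm1)$ occupy at most one label, and the other flags are unchanged. This gives (ii)--(iv) at time $\tau+1$. For (i), the sum of the entries of the flags $(\tau,\pm1)$ has changed from $2H$ to
\[
\sum_{h=\pm1}(1+uvh)\Big(H-\frac12uh\Delta\Big)=2H-v\Delta ,
\]
while the sum of all the other entries has changed by $+v\Delta$. The total is exactly what it was before.

\emph{The last measurement.} At time $T$ every flag occupies at most one label. So for labels $x_f$ known to both parties,
\[
E=\sum_f\ket{f,x_f}_A\ot\ket f_B\ot X_f ,
\]
and $\sum_fX_f^*X_f$ is a positive multiple of $I$. Alice applies a unitary taking each $\ket{f,x_f}$ to $\ket{f,0}$. She then measures her flag in the Fourier basis and announces the result. Bob is left with a scalar multiple of
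\[
\sum_f\zeta_f\ket f\ot X_f ,
\]
where the $\zeta_f$ are known phases. This operator is a multiple of an isometry $W$ from $\cC$ into his space. He applies a channel that acts as $W^*$ on the range of $W$, and so recovers the input in his own copy of $\cC$. The protocol has used $2T+O(1)$ messages.
\end{proof}

The main theorem now follows by combining the two parts.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:flat} and then Proposition~\ref{prop:exact}. Since $10t+43\le53\ell$, the Schmidt rank used is at most
\[
2000\,\ell^2\lceil\Lambda(\cC)\rceil\cdot53\ell<2^{17}\ell^3\lceil\Lambda(\cC)\rceil . \qedhere
\]
\end{proof}

\section{Distinguishable Sets of States Beyond Stabilizer Codes}

For a set $\cS$ of orthogonal pure states, let $K(\cS)$ be the least $K$ such that $\cS$ can be perfectly distinguished by LOCC with the help of $\Phi_K$. We write $\cS^{\ot r}$ for the set of all $r$-fold tensor products of members of $\cS$. Theorem~\ref{thm:main} bounds $K(\cS)$ for every $\cS$. For maximally entangled states the bound is nearly attained by every set.

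\begin{thm}\label{thm:mes}
Let $\cS$ be any set of $N$ orthogonal maximally entangled states in $\C^d\ot\C^d$, and let $\ell=\lceil\log(2d^2)\rceil$. Then
\[
\lceil N/d\rceil\ \le\ K(\cS)\ \le\ 2^{17}\ell^3\lceil N/d\rceil ,
\]
and
\[
\lim_{r\to\infty}\frac1r\log K(\cS^{\ot r})=\max\{0,\log(N/d)\}.
\]
If $N<d$, then $K(\cS^{\ot r})$ is bounded independently of $r$.
\end{thm}

\begin{proof}
After tensoring with $\Phi_K$, the states are maximally entangled in local dimension $dK$. They can be distinguished only if $N\le dK$ \cite{N05}, which is the lower bound. The span $\cC$ of $\cS$ has $\Lambda(\cC)=N/d$ by \eqref{eq:lambda}, so Theorem~\ref{thm:main} gives the upper bound. Applying both bounds to $\cS^{\ot r}$ gives the limit.

If $N<d$, Theorem~\ref{thm:rate} provides an $r_0$ and a $(K_0,L_0)$-protocol for $\cC^{\ot r_0}$ with $L_0\ge K_0$. The parties can run it on successive blocks of $r_0$ factors, reusing the entanglement that it returns. Fewer than $r_0$ factors remain, and Alice teleports these. Hence $K(\cS^{\ot r})\le K_0d^{r_0}$ for all $r$.
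\end{proof}

In the setting of \cite[Theorem~4]{KMNP}, the small resource that we need is already present. The logical Pauli operators of a $k$-qubit stabilizer code on $n$ qubits have the form $V(U_i\ot I)V^*$, with $V$ a Clifford unitary and the $U_i$ running over the $k$-qubit Pauli operators. We can now allow $V$ and the $U_i$ to be arbitrary.

\begin{cor}\label{cor:logical}
Let $V$ be a unitary on $n$ qubits. Let $U_1,\ldots,U_N$ be unitaries on $k$ qubits with $\tr(U_i^*U_j)=0$ for $i\ne j$, and put $B_i=V(U_i\ot I_{2^{n-k}})V^*$. If
\[
\max\{k,\log N\}\le n-3\log n-21,
\]
then the states $(I\ot B_i)\ket{\Phi_{2^n}}$ can be perfectly distinguished by LOCC with no added entanglement, and so can every orthonormal basis of their span. If $\log N>n$, the states cannot be distinguished by LOCC.
\end{cor}

\begin{proof}
The inverse of the local unitary $\overline V\ot V$ takes the $i$th state to
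\[
(I\ot U_i)\ket{\Phi_{2^k}}\ot\ket{\Phi_{2^{n-k}}} .
\]
Let $\cC$ be the span of the first factors. It has $\ell=2k+1\le2n$ and $\Lambda(\cC)=N/2^k$, so
\[
2^{17}\ell^3\lceil\Lambda(\cC)\rceil\le2^{21}n^3\,2^{\max\{k,\log N\}-k}\le2^{n-k}.
\]
Theorem~\ref{thm:main} therefore applies, with the second factor as the resource. The last statement is the lower bound of Theorem~\ref{thm:mes}.
\end{proof}

For $N=4^k$ this recovers the threshold $k\le n/2$, up to $O(\log n)$, for every unitary basis. More significantly, it covers sets that span no algebra and act on all but $O(\log n)$ of the qubits.

Two-way communication is essential in these results. We show this with a union of two groups of generalized Pauli operators, a construction of the kind used in \cite{KMNP2}.

\begin{exa}\label{ex:oneway}
Let $X$ and $Z$ be the shift and clock unitaries on $\C^d$, $d\ge2$. Let $\cS$ consist of the $2d-1$ states $(I\ot B)\ket{\Phi_d}$ in which $B$ is a power of $X$ or of $Z$, and let $\cC$ be their span. Then $\Lambda(\cC)=2-1/d$.

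Suppose $\cC^{\ot r}$ has a $(K,L)$-protocol with messages only from Alice to Bob. Following it by a teleportation, the parties can distinguish the products of members of $\cS^{\ot r}$ with generalized Bell states of $\C^L\ot\C^L$, using $\Phi_K$ and one-way LOCC. Write these states, with the resource included, as $(I\ot B_i)\ket{\Phi}$. Since the operators $(X^i)^*Z^j$ span $M_d$, we have
\[
\operatorname{span}\{B_i^*B_j,\,I\}_{i\ne j}=M_{d^rL}\ot I_K .
\]
This operator system is an algebra, so by \cite[Theorem~3]{KMNP} it has a separating vector. Hence $K\ge d^rL$. The same argument with $L=1$ applies to any one-way protocol that merely distinguishes $\cS^{\ot r}$.

For both tasks, then, the one-way cost is $r\log d$ ebits, which is the cost of teleportation. With two-way communication, $3\log\log d+O(1)$ ebits suffice when $r=1$, and the rate as $r\to\infty$ is $\log(2-1/d)<1$. The gap between the one-way and two-way zero-error merging rates is thus unbounded, although the two rates agree when a vanishing error is allowed \cite{HOW}.
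\end{exa}

\subsection{Arbitrary sets of Pauli states}

When only Pauli operators are involved, discrimination needs neither spare qubits nor a logarithmic loss. Index the $n$-qubit Pauli operators, up to phases, as $P_s$ with $s\in\mathbb F_2^{2n}$. Then $P_sP_v$ is proportional to $P_{s+v}$, and $P_sP_v=(-1)^{[s,v]}P_vP_s$ for the symplectic form $[\cdot,\cdot]$. We call $(I\ot P_s)\ket{\Phi_{2^n}}$ a \emph{Pauli state on $n$ pairs}; these are also known as lattice states.

\begin{thm}\label{thm:pauli}
Every set of at most $2^n/5$ Pauli states on $n$ pairs can be perfectly distinguished by local Clifford unitaries, standard basis measurements and two-way classical communication.
\end{thm}

The proof is independent of Section~3. It adapts the argument of Ambainis and Gottesman \cite{AG}, who choose stabilizer measurements adaptively so as to roughly halve a list of possible errors. In purification, two errors that differ by a measured stabilizer need not be told apart. Here they must be, which restricts the choice of measurement.

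\begin{lem}\label{lem:halve}
Let $n\ge2$ and $2\le N\le2^n$. Given $N$ Pauli states on $n$ pairs, there is an integer $\beta\ge0$ with
\begin{equation}\label{eq:beta}
\beta\equiv N\pmod2,\qquad \beta^2\le\frac{N4^n}{4^n-1-\binom N2},
\end{equation}
such that the operations in Theorem~\ref{thm:pauli} reduce the problem to distinguishing at most $(N+\beta)/2$ Pauli states on $n-1$ pairs.
\end{lem}

\begin{proof}
Let $S\subseteq\mathbb F_2^{2n}$ index the states, and put $g(v)=\sum_{s\in S}(-1)^{[s,v]}$. Orthogonality of characters gives $\sum_vg(v)^2=N4^n$. The set $S+S$ contains $0$ and has at most $1+\binom N2$ elements. So there is a $v\notin S+S$ for which $\beta=|g(v)|$ satisfies \eqref{eq:beta}.

For a Clifford unitary $U$, the local unitary $\overline U\ot U$ replaces each $P_s$ by $UP_sU^*$. As $v\ne0$, we may thus assume that $P_v$ is $Z$ on the first qubit. Both parties measure their first qubits in the standard basis and exchange the results. The results differ exactly when $[s,v]=1$, so at most $(N+\beta)/2$ candidates remain.

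The other $n-1$ pairs are left in the Pauli state obtained by deleting the first tensor factor of $P_s$. If two remaining candidates $s,s'$ give the same state, then $s+s'\in\{0,v\}$. Since $v\notin S+S$, this forces $s=s'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pauli}]
Call $(n,N)$ \emph{good} if every set of at most $N$ Pauli states on $n$ pairs can be distinguished as in the theorem. It is enough to consider sets of exactly $N$ states. The pair $(1,2)$ is good, since two Bell states are separated by one of the three Pauli measurements.

For $(n,N)=(2,3),(3,5),(4,8),(5,14)$, the bound on $\beta^2$ in \eqref{eq:beta} is
\[
4,\qquad\frac{320}{53},\qquad\frac{2048}{227},\qquad\frac{14336}{932},
\]
respectively. Parity then gives $\beta\le1,1,2,2$, so at most $2,3,5,8$ candidates remain. These four pairs are therefore good in turn, which proves the theorem for $n\le5$.

Put $u_n=\sqrt{2^n/5}+1.3$. We show by induction that $(n,\lfloor u_n^2\rfloor)$ is good for $n\ge5$. This holds for $n=5$, as $\lfloor u_5^2\rfloor=14$. Let $n\ge6$ and $N=\lfloor u_n^2\rfloor$. Then $N\le2^{n-1}$, so $1+\binom N2\le N^2/2\le4^n/8$. Hence $\beta\le\sqrt{8N/7}\le1.07\sqrt N$, and
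\[
\frac{N+\beta}2\le\frac{(u_n+0.535)^2}2
=\Big(\sqrt{2^{n-1}/5}+\frac{1.835}{\sqrt2}\Big)^2\le u_{n-1}^2 .
\]
Lemma~\ref{lem:halve} completes the induction.
\end{proof}

\begin{rmk}
Let $d=2^n$ with $n\ge4$. Cosentino and Russo found $7d/8+1$ Pauli states that cannot be distinguished by LOCC, and asked whether there are indistinguishable sets of size $o(d)$ \cite{CR}. By Theorem~\ref{thm:pauli}, such sets cannot consist of Pauli states: the smallest indistinguishable set of Pauli states has size $\Theta(d)$. The one-way indistinguishable sets of Pauli states in \cite{KMNP2} have fewer than $3\sqrt d$ members, and their status under full LOCC was left open there. The theorem shows that they are distinguishable for all $n\ge8$.
\end{rmk}

\section{Conclusion \& Outlook}

The separating vector criterion is a statement about the number $\|\tr_AP_\cC\|$. With two-way communication, that number governs exact merging for every code space. It gives the cost for a single copy up to a doubly logarithmic term, and it gives the zero-error rate exactly.

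Some overhead in Theorem~\ref{thm:main} is unavoidable. The four maximally entangled states of Yu, Duan and Ying in $\C^4\ot\C^4$ have $\Lambda=1$ and cannot be distinguished by LOCC \cite{YDY}. We have not determined the optimal overhead, or how many messages are needed to attain it. Our constants are also large, so the single-copy bounds improve on teleportation only for large systems.

Finally, the general protocol needs a little entanglement at the start, either supplied or drawn from spare qubits as in Corollary~\ref{cor:logical}. For arbitrary maximally entangled states with neither available, it does not replace the bound of \cite{Lim}. Theorem~\ref{thm:pauli} removes this requirement for Pauli states on qubits. Generalized Bell states in prime dimension would be a natural next case.

\end{document}
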